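\documentclass[a4paper,UKenglish,cleveref,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers
\hideLIPIcs

\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EMSO}{\mathrm{EMSO}^2}
\newcommand{\Sat}{\textsc{Sat}}
\newcommand{\suf}{\mathsf{suf}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\Wait}{\mathsf{Wait}}
\newcommand{\Last}{\mathsf{Last}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\aw}{\mathsf{aw}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\dl}{\mathsf{dl}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\ready}{\mathsf{ready}}
\newcommand{\opn}{\mathsf{open}}
\newcommand{\cls}{\mathsf{close}}

\title{Regular Predicates on Data Words are Decidable Exactly When They are Tame}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
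\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Logic and verification}
\keywords{Data words, two-variable logic, vector addition systems, finite semigroups}

\begin{document}
\maketitle

\begin{abstract}
Two-variable logic on data words is decidable, but it cannot describe what happens between two positions. We add predicates that test whether the factor between two positions belongs to a regular language, and we determine for which finite families of languages satisfiability remains decidable. The answer is a decidable condition on periodic words, which we call \emph{tameness}: satisfiability is Ackermann-complete for tame families and undecidable for all others. This yields explicit criteria for all finite semigroups and monoids, where only aperiodic monoids had been classified. The decision procedure builds on the delayed transfers used by Guillou, Sangnier and Sznajder for Wait-Only broadcast protocols.
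\end{abstract}

\section{Introduction}

The trace of a system with arbitrarily many processes records both what was done and who did it. Such traces are modelled by data words, in which each position carries a letter from a finite alphabet and a data value that can only be tested for equality. First-order logic on data words is undecidable with three variables. With two variables it is decidable, by a theorem of Boja\'nczyk, David, Muscholl, Schwentick and Segoufin~\cite{BDMSS11}, who translate formulas into data automata and then into Vector Addition Systems with States (VASS).

The two-variable logic can say that every request is answered with the same data value. It cannot say that no shutdown occurs between the request and its answer, and several extensions address this weakness. The class automata of Boja\'nczyk and Lasota~\cite{BL12} let each data value observe the whole word, and are undecidable. Wu~\cite{Wu11} found a decidable subclass by a reduction to VASS with nested zero tests. Recently, Guha, Manuel and Rishal~\cite{GMR26} added to the logic predicates stating that two positions have the same data value and enclose a factor from a regular language. They asked where the limit of decidability lies, and located it when the predicates are those recognised by an \emph{aperiodic monoid}: the logic is decidable if and only if the monoid is idempotent and its ideals form a chain. To our knowledge this is the best classification available. It does not cover monoids that contain a nontrivial group, or semigroups, for which no letter need be neutral. Nor can a criterion on monoids classify individual predicates, since it does not distinguish a language from its complement.

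The obstacle is that one letter may change the status of unboundedly many data values at once. In a counter machine this is a transfer, and transfers make reachability undecidable. Guillou, Sangnier and Sznajder~\cite{GSS25} overcame the same obstacle for Wait-Only broadcast protocols. They group waiting processes according to the moment at which they will be released, and give each group a counter. After the release, this counter is emptied one unit at a time, with no test that the transfer is complete. A process that is left behind merely acts later, which does no harm. We apply this idea with data values in the role of processes, and show that together with nested zero tests and registers it accounts for \emph{every} decidable family of regular predicates.

\textbf{Contributions.} We fix an arbitrary finite family $\LL$ of regular languages, whose predicates may be used positively. Unrestricted use is the special case where $\LL$ is closed under complement. Roughly, $\LL$ is tame if every periodic word can be cut at a place that is crossed by only boundedly many independent constraints which do not tolerate a delay.
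\begin{itemize}
\item Tame families. Satisfiability is Ackermann-complete, even when the predicates are also applied to positions with different data values (\cref{sec:tame}).
\item All other families. Satisfiability is undecidable, even when the predicates are only applied to positions with equal data values (\cref{sec:wild}).
\item Effective criteria. Tameness is decidable. For the languages recognised by a finite semigroup, it amounts to a condition that can be checked in polynomial time. For a finite monoid, the logic is decidable if and only if the monoid is a union of groups whose ideals form a chain (\cref{sec:criteria}).
\end{itemize}

\section{Logic and Decision Problems}

We write $[n,m]$ for $\{n,\dots,m\}$, and $\Sigma$ is a finite nonempty alphabet. In a word $w=a_1\cdots a_n$, a \emph{pair} $(i,j)$ consists of two positions $i<j$, its \emph{ends}, and $w(i,j)$ is the factor $a_{i+1}\cdots a_{j-1}$. The \emph{gap} $g$ is the place just after position $g$. The pair $(i,j)$ \emph{spans} the gaps in $[i,j-1]$. Two pairs are \emph{disjoint} if they have no end in common. In a finite semigroup, $s^\omega$ is the idempotent power of $s$.

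\subsection{Data Words and Regular Predicates}

A \emph{data word} is a nonempty finite word whose positions also carry values from an infinite set. We write $i\sim j$ when positions $i$ and $j$ have the same value. A \emph{class} is an equivalence class of $\sim$, and its \emph{class string} is the word formed by its letters. The \emph{class successor} $i\oplus1$ is the next position in the class of $i$, if there is one.

\begin{definition}
Let $\LL$ be a finite family of regular languages over $\Sigma$. A sentence of $\EMSO[\LL]$ has the form $\exists X_1\dots\exists X_n\,\varphi$, where the $X_i$ are set variables and $\varphi$ is a first-order sentence with two variables. Its atoms are
\[
a(x),\quad X_i(x),\quad x=y,\quad x<y,\quad y=x+1,\quad x\sim y,\quad y=x\oplus1,\quad L(x,y)
\]
for $a\in\Sigma$ and $L\in\LL$. The atom $L(x,y)$ holds if $x<y$ and $w(x,y)\in L$, and it may only occur under an even number of negations. A sentence is \emph{guarded} if each such atom occurs in the form $x\sim y\wedge L(x,y)$.
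\end{definition}

If $\LL$ is closed under complement, the restriction on negations is immaterial, because $\neg L(x,y)$ is equivalent to $\neg(x<y)\vee(\Sigma^*\setminus L)(x,y)$. The guarded fragment is then the logic of~\cite{GMR26}.

\begin{center}
\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{$\Sat(\LL)$}\\ \hline
\textbf{Input:} & A sentence of $\EMSO[\LL]$;\\
\textbf{Question:} & Does some data word satisfy it?
\end{tabular}}
\end{center}

\subsection{Tame Families}

We fix a morphism $h:\Sigma^*\to M$ into a finite monoid such that each $L\in\LL$ equals $h^{-1}(P_L)$ for some $P_L\subseteq M$. For $u\in\Sigma^+$, let $u^\Z$ be the bi-infinite word $\cdots uuu\cdots$.

\begin{definition}\label{def:tame}
A pair $(i,j)$ of $u^\Z$ is \emph{fragile} if there is $L\in\LL$ such that $u^\Z(i,j)\in L$ and $u^\Z(i,j+n!\,|u|)\notin L$ for all large $n$. The \emph{width} of a gap is the largest number of pairwise disjoint fragile pairs that span it. The \emph{width} of $u$ is the least width of a gap of $u^\Z$. The family $\LL$ is \emph{tame} if the widths of all words are bounded by a constant, and \emph{wild} otherwise.
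\end{definition}

Let $v$ be the conjugate of $u$ that starts at position $i+1$. For large $n$, the image of $u^\Z(i,j+n!\,|u|)$ is $h(v)^\omega h(u^\Z(i,j))$. Hence replacing $u$ by a power changes neither the fragile pairs nor the width.

\begin{example}\label{ex:families}
Let $\Sigma=\{a,b,c\}$.
\begin{itemize}
\item Languages of the form $L\Sigma^*$ or $\Sigma^*L$ create no fragile pair, so any finite family of them is tame. The first form describes a process that waits for some sequence of messages and then remains available, as in~\cite{GSS25}.
\item The family $\{\{b,c\}^*\}$ is tame. If $u$ contains no $a$, no pair is fragile. Otherwise the gap in front of an $a$ has width at most $1$.
\item The family $\{\{b,c\}^*,\{a,c\}^*\}$ is wild. For $u=ac^Kbc^K$, every pair that encloses at most $K$ letters is fragile, so $u$ has width at least $K/2$. The complements $\Sigma^*a\Sigma^*$ and $\Sigma^*b\Sigma^*$ are recognised by the same monoids, yet they form a tame family.
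\end{itemize}
\end{example}

\begin{theorem}\label{thm:main}
$\Sat(\LL)$ is Ackermann-complete if $\LL$ is tame, and undecidable if $\LL$ is wild. Both statements also hold for guarded sentences.
\end{theorem}

We mostly use fragility in the following form. For an idempotent $e\in M$, an \emph{$e$-factorisation} cuts a word $w$ into nonempty \emph{blocks} of image $e$. Let $\suf(i)$ be the image of the part of the block of $i$ strictly after $i$, and $\pre(i)$ the image of the part strictly before $i$. A pair is \emph{near} if its ends are in equal or consecutive blocks, and \emph{far} otherwise. It is \emph{fragile for the factorisation} if
\[
w(i,j)\in L\quad\text{and}\quad \suf(i)\,e\,\pre(j)\notin P_L\qquad\text{for some }L\in\LL.
\]

\begin{lemma}\label{lem:blocks}
A far pair satisfies $h(w(i,j))=\suf(i)\,e\,\pre(j)$, so fragile pairs are near. If $h(u)=e$ and $u^\Z$ is cut into copies of $u$, the two notions of fragility coincide.
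\end{lemma}
\begin{proof}
The whole blocks between the ends of a far pair have product $e$. In $u^\Z$, the pair $(i,j+n!\,|u|)$ is far for $n\geq2$, and $\pre(j+n!\,|u|)=\pre(j)$.
\end{proof}

\subsection{Data Automata and VASS with Nested Zero Tests}

A \emph{data automaton} over an alphabet $\Gamma$ is given by two regular languages $B,C\subseteq\Gamma^*$. It accepts a data word if the word is in $B$ and all its class strings are in $C$. A set of data words is \emph{recognisable} if it is the image, under a letter-to-letter map, of the set accepted by a data automaton. This is a reformulation of the model of~\cite{BDMSS11,BS10}. Reversing $B$ and $C$ shows that recognisable sets are closed under reversal.

A \emph{register automaton} is a one-way finite automaton that can store the current data value in one of finitely many registers and compare it with the stored values.

\begin{theorem}[\cite{BS10}]\label{thm:registers}
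The set of data words accepted by a register automaton is recognisable. The translation is primitive recursive.
\end{theorem}

A \emph{VASS with nested zero tests} is a finite automaton with a linearly ordered set of counters over $\mathbb{N}$. A transition may increment a counter, decrement a positive counter, or test that all counters in an initial segment of the order are zero. The reachability problem asks for a run from the initial location to the final location that starts and ends with all counters zero.

\begin{theorem}[Decidability \cite{Rei08}, Membership \cite{GCL25}, Hardness \cite{CO21,Ler21}]\label{thm:vass}
Reachability for VASS with nested zero tests is Ackermann-complete. Hardness holds without zero tests.
\end{theorem}

\section{Solving \Sat\ for Tame Families}\label{sec:tame}

We first show that tame predicates can be assembled from three ingredients: waiting for a signal, meeting a deadline in a hierarchy, and referring to the closest marked position. We then implement these by delayed transfers, nested zero tests and registers respectively.

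In this section $\LL$ is tame. We assume that it contains $\{\varepsilon\}$ and $\Sigma^+$. Adding them can only create the fragile pairs $(i,i+1)$, so it increases widths by at most $1$. Let $K$ bound all widths, and put $N=4(|M|+|M|^2+4K)$.

\subsection{Preliminary properties}

Given sets $X,Y$ of positions and a set $Z$ of gaps of a word $w$, we define three sets of pairs, which we call \emph{simple relations}:
\begin{align*}
\Wait(X,Y,Z)&=\{(i,j)\in X\times Y\mid i<j\text{ and $(i,j)$ spans a gap of }Z\},\\
\Last(X,Y)&=\{(i,j)\in X\times Y\mid i<j\text{ and }X\cap[i+1,j-1]=\emptyset\},\\
\Next(X,Y)&=\{(i,j)\in X\times Y\mid i<j\text{ and }Y\cap[i+1,j-1]=\emptyset\}.
\end{align*}
Whether $(i,j)$ belongs to one of them depends only on the positions and gaps from $i$ to $j$.

Let $R_L$ be the set of pairs $(i,j)$ with $w(i,j)\in L$. A factorisation of $w$, given by a set of gaps called \emph{cuts}, is \emph{simple} if, for each $L\in\LL$, the set of pairs of $R_L$ that span a cut is a union of at most $N$ simple relations. Let $\WW_0$ contain the words of length at most $1$. Let $\WW_{d+1}$ contain the words that have a simple factorisation into words of $\WW_d$. Taking no cut shows that $\WW_d\subseteq\WW_{d+1}$.

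\begin{lemma}\label{lem:closure}
Each $\WW_d$ is closed under factors, and $\WW_d\WW_d\subseteq\WW_{d+1}$.
\end{lemma}
\begin{proof}
Restricting the cuts and the sets $X,Y,Z$ to a factor gives a simple factorisation of that factor. The first claim follows by induction on $d$. For the second, consider a single cut $g$. The pairs of $R_L$ that span it form the union, over $m\in M$, of $\Wait(X_m,Y_m,\{g\})$, where $X_m=\{i\leq g\mid h(w(i,g+1))=m\}$ and $Y_m=\{j>g\mid m\,h(w(g,j))\in P_L\}$.
\end{proof}

To handle long products we refine $h$. For $u\in\Sigma^*$ and $m\in M$, let $\alpha_u(m)$ [resp.\ $\beta_u(m)$] be the number of positions of $u$ such that the part of $u$ strictly after [resp.\ before] the position has image $m$, truncated at $K+1$. The \emph{profile} of $u$ is $(h(u),\alpha_u,\beta_u)$. We have
\[
\alpha_{uv}(m)=\min\Bigl(K+1,\ \alpha_v(m)+\sum_{m'h(v)=m}\alpha_u(m')\Bigr),
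\]
and symmetrically for $\beta$. So the profile is a morphism into a finite monoid.

For the next two lemmas, let $w=u_1\cdots u_n$ be an $e$-factorisation with $n\geq2$ whose blocks all have the same profile. For $s\in[1,n-1]$, the word $u_s^\Z$ has a gap of width at most $K$. By periodicity we may choose it after a position of any given copy of $u_s$, which we call central. Let $g_s$ be the corresponding gap of $w$, after a position of the block $u_s$. \emph{Window} $s$ is the set of positions of $u_{s-1}u_su_{s+1}$, where $u_0$ is empty. Every near pair that spans $g_s$ lies in window $s$.

\begin{lemma}\label{lem:cover}
Window $s$ contains a set $V_s$ of at most $2K$ positions such that every fragile pair of $w$ that spans $g_s$ has an end in $V_s$.
\end{lemma}
\begin{proof}
Suppose that $K+1$ disjoint fragile pairs of $w$ span $g_s$. They are near, so each has an end in $u_s$. Positions of $u_{s-1}$ occur only as left ends, and positions of $u_{s+1}$ only as right ends.

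We move these pairs to $u_s^\Z$. Positions of $u_s$ go to the central copy. Since $\alpha_{u_{s-1}}=\alpha_{u_s}$, the at most $K+1$ ends in $u_{s-1}$ can be sent injectively to the preceding copy, preserving $\suf$. Likewise the ends in $u_{s+1}$ can be sent injectively to the following copy, preserving $\pre$. A pair with ends in consecutive blocks encloses a factor of image $\suf(i)\pre(j)$. So each pair keeps its values of $\suf(i)$ and $\pre(j)$, and the image of its factor. By \cref{lem:blocks} we obtain $K+1$ disjoint fragile pairs that span the chosen gap, a contradiction.

A maximal family of disjoint fragile pairs spanning $g_s$ thus has at most $K$ members. We take their ends for $V_s$.
\end{proof}

\begin{lemma}\label{lem:idempotent}
The factorisation of $w$ with cuts $g_1,\dots,g_{n-1}$ is simple.
\end{lemma}
\begin{proof}
Fix $L\in\LL$ and a residue $r$ modulo $4$. Below, $s$ ranges over the indices congruent to $r$. The corresponding windows are disjoint intervals, and any two are separated by a whole block. We give three groups of simple relations, each containing only pairs of $R_L$ that span a cut.

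\emph{Far pairs.} For $m\in M$, let $X$ contain the positions $i$ of the blocks $u_s$ with $\suf(i)=m$. Let $Y=\{j\mid m\,e\,\pre(j)\in P_L\}$, and let $Z$ contain the gaps between $u_{s+1}$ and $u_{s+2}$. A pair whose left end is in $u_s$ spans a gap of $Z$ exactly when it is far, and it then spans $g_{s+1}$. By \cref{lem:blocks}, these $|M|$ relations $\Wait(X,Y,Z)$ consist of the far pairs of $R_L$ with left end in some $u_s$.

\emph{Near pairs that are not fragile.} For $m,m'\in M$, let $Z$ contain the cuts $g_s$, and let
\begin{align*}
X&=\textstyle\bigcup_s\{i\text{ in window }s\mid i\leq g_s,\ h(w(i,g_s+1))=m,\ \suf(i)=m'\},\\
Y&=\textstyle\bigcup_s\{j\text{ in window }s\mid j>g_s,\ m\,h(w(g_s,j))\in P_L,\ m'e\,\pre(j)\in P_L\}.
\end{align*}
Let $(i,j)\in\Wait(X,Y,Z)$. If both ends are in window $s$, then $h(w(i,j))=m\,h(w(g_s,j))$. Otherwise the pair is far and $h(w(i,j))=m'e\,\pre(j)$. In both cases it is in $R_L$. Conversely, a near pair of $R_L$ that spans $g_s$ and is not fragile satisfies $\suf(i)\,e\,\pre(j)\in P_L$. It therefore belongs to one of these $|M|^2$ relations.

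\emph{Fragile pairs.} For $t\in[1,2K]$, let $X$ contain, for each $s$, the $t$-th element $v_s$ of $V_s$, provided that it exists and $v_s\leq g_s$. For each such $s$, put in $Y$ the positions $j>g_s$ of window $s$ with $(v_s,j)\in R_L$. The last position of $X$ before such a $j$ is $v_s$, so $\Last(X,Y)$ consists exactly of these pairs $(v_s,j)$. These $2K$ relations cover the fragile pairs of $R_L$ that span $g_s$ and have their left end in $V_s$. Symmetrically, $2K$ relations $\Next(X,Y)$ cover those with their right end in $V_s$. By \cref{lem:cover} there are no others.

Over the four residues, we have covered all pairs of $R_L$ that span a cut with $N$ relations.
\end{proof}

We can now describe a whole word with a bounded amount of information.

\begin{proposition}\label{prop:normal}
There is $d\geq1$, computable from $|M|$ and $K$, such that the gaps of every word $w$ can be given \emph{ranks} in $[1,d]$ with the following property. For each $L\in\LL$,
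\begin{equation}\label{eq:normal}
R_L=\bigcup_{k=1}^d\ \{(i,j)\in S_{L,k}\mid (i,j)\text{ spans only gaps of rank at most }k\},
\end{equation}
where each $S_{L,k}$ is a union of $N$ simple relations of each of the three kinds.
\end{proposition}
\begin{proof}
We apply Simon's factorisation forest theorem~\cite{Sim90} to the profile morphism. It gives $H\geq1$, computable from the size of the monoid, such that every nonempty word has a factorisation tree of height at most $H$. The leaves are letters, and each inner node either has two children or has children that all share one idempotent profile.

A word with a tree of height $t$ is in $\WW_{2t}$, by induction on $t$. Binary nodes are handled by \cref{lem:closure}. At any other node, with children $u_1,\dots,u_n\in\WW_{2t}$, we use the cuts of \cref{lem:idempotent}. Each piece is a factor of some $u_su_{s+1}$, so it is in $\WW_{2t+1}$ by \cref{lem:closure}. The node is thus in $\WW_{2t+2}$. Hence every word is in $\WW_d$ for $d=2H$.

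Unfolding the definition of $\WW_d$ gives partitions of $w$ into intervals of levels $d,\dots,0$. Level $d$ is the whole word, level $0$ consists of single positions, and each interval of level $k\geq1$ has a simple factorisation into intervals of level $k-1$. The rank of a gap is the least $k$ such that it lies inside an interval of level $k$; the gap at the end of $w$ gets rank $1$. A pair then spans only gaps of rank at most $k$ if and only if it lies in one interval of level $k$.

Fix $L$ and $k$. In each interval of level $k$, pad the list of simple relations with empty ones so as to have $N$ of each kind. Merge corresponding relations of different intervals by taking the unions of their sets $X$, $Y$ and $Z$. On the pairs inside one interval, a merged relation agrees with the original one. Let $S_{L,k}$ be the union of the merged relations. The right-hand side of \eqref{eq:normal} is then contained in $R_L$. Each pair of $R_L$ appears in it for the least $k$ such that the pair lies in one interval of level $k$.
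\end{proof}

\subsection{Building the VASS that Decides a Sentence}

\subsubsection{Waiting automata}

We extend data automata so that a class can wait for a signal and be subject to a deadline.

\begin{definition}
A \emph{waiting automaton} is a data automaton $(B,C)$ over $\Gamma$, together with a finite set $\ZZ$ of \emph{signals} and a number $d$. Each $\gamma\in\Gamma$ has a set $\sig(\gamma)\subseteq\ZZ$ of emitted signals, an awaited signal $\aw(\gamma)\in\ZZ$, a rank $\rk(\gamma)\in[1,d]$ and a deadline $\dl(\gamma)\in[1,d]$. A data word with letters $\gamma_1\cdots\gamma_n$ is accepted if $(B,C)$ accepts it and every position $p$ with a class successor $p'$ satisfies:
\begin{description}
\item[CondWait] $\aw(\gamma_p)\in\sig(\gamma_g)$ for some $g\in[p,p'-1]$;
\item[CondDeadline] $\rk(\gamma_g)\leq\dl(\gamma_p)$ for all $g\in[p,p'-1]$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:logic}
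From a sentence of $\EMSO[\LL]$ one can compute, in primitive recursive time, a waiting automaton that accepts some data word if and only if the sentence is satisfiable.
\end{lemma}
\begin{proof}
We add annotations to the positions in four steps. The automaton reads the annotated data word and checks the annotations. Whenever we require a recognisable property, we add its auxiliary letters to the annotations and intersect $B$ and $C$ with its two languages.

\emph{Step 1: Scott normal form.} Push negations down to the atoms. Replace $y=x+1$ by $\{\varepsilon\}(x,y)$, and its negation by $\neg(x<y)\vee\Sigma^+(x,y)$. Then repeatedly replace an innermost quantified subformula $Qy\,\chi$ by $X(x)$, for a new set variable $X$, and add the conjunct $\forall x\,Qy\,(\neg X(x)\vee\chi)$; the roles of $x$ and $y$ may be exchanged. This one implication suffices because the subformula occurs positively. We obtain an equivalent sentence
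\[
\exists\bar X\,\Bigl(\forall x\forall y\,\chi_0\wedge\bigwedge_t\forall x\exists y\,\chi_t\Bigr),
\]
in which all $\chi_t$ are quantifier-free and the regular predicates still occur positively. The \emph{label} of a position is its letter together with its membership in the sets $\bar X$.

\emph{Step 2: positions in other classes.} Each $y\not\sim x$ determines a triple: the side of $x$ on which it lies, its label, and the image of the factor between them. The truth of $\chi_t(x,y)$ depends only on this triple and the label of $x$. We annotate $x$ with its \emph{view}, the set of all these triples.

A register automaton can check the left halves of the views. Before reading position $j$, consider, for each label $\lambda$ and each $m\in M$, the set of data values at positions $i<j$ with label $\lambda$ and $h(w(i,j))=m$. The automaton stores this set if it has at most two elements, and two of its elements otherwise. This suffices to decide whether the set contains a value different from that of $j$. Each set for position $j+1$ is a union of sets for position $j$, possibly with the value of $j$ added, so the information can be maintained. By \cref{thm:registers} and closure under reversal, both halves of the views can be checked by data automata.

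Split each quantification over $y$ into the cases $y\sim x$ and $y\not\sim x$. The second case is now a property of the label and view of $x$. It remains to check that every class satisfies a first-order sentence $\theta$ whose quantifiers range over that class. This sentence uses the order, the annotations and positive atoms $L(x,y)$, which are evaluated in the whole word.

\emph{Step 3: removing the regular predicates.} We annotate the word with ranks and with sets $X,Y,Z$ as in \cref{prop:normal}. Information on gap $g$ is stored at position $g$. Equality~\eqref{eq:normal} is a monadic second-order property of the annotated word, so it is regular and we include it in $B$. By \cref{prop:normal}, every word has such an annotation. We replace each $L(x,y)$ in $\theta$ by the right-hand side of~\eqref{eq:normal}.

For each relation $\Last(X,Y)$, we flag the positions $j$ such that the last position of $X$ before $j$ exists and is in the class of $j$. One register suffices to check these flags, so \cref{thm:registers} applies. For $x\sim y$, we have $(x,y)\in\Last(X,Y)$ if and only if $y$ is a flagged position of $Y$ and $x$ is the last position of $X$ before $y$ \emph{within the class}. We treat $\Next(X,Y)$ symmetrically.

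Only two kinds of atoms of $\theta$ still look outside the class, and both occur positively: ``$(x,y)$ spans a gap of $Z$'' and ``$(x,y)$ spans only gaps of rank at most $k$''.

\emph{Step 4: signals and deadlines.} The signals are the names of the sets $Z$, together with a signal $\top$ that contains all gaps. Position $g$ emits the signals that contain gap $g$, and has the rank of gap $g$. Each position $p$ is further annotated with a deadline $\dl(p)$, a signal $\aw(p)$ and a set $W(p)$ of signals. We add to $B$ the following regular condition: whenever $g\geq p$ emits $\aw(p)$, every signal of $W(p)$ is emitted somewhere in $[p,g]$. We replace the two kinds of atoms, respectively, by
\begin{itemize}
\item some position $p$ of the class with $x\leq p<y$ has $Z\in W(p)$;
\item every position $p$ of the class with $x\leq p<y$ has $\dl(p)\leq k$.
\end{itemize}
The resulting sentence $\theta'$ is a first-order property of the class string, and we add it to $C$.

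In an accepted data word, each replacement implies the atom it replaces, by \textbf{CondWait}, \textbf{CondDeadline} and the new condition in $B$. Since these atoms occur positively, $\theta'$ implies $\theta$, and the underlying data word is a model.

Conversely, take a model with correct annotations for Steps 1 to 3. If $p$ has class successor $p'$, let $\dl(p)$ be the largest rank in $[p,p'-1]$, and let $W(p)$ be the set of signals emitted there. Let $\aw(p)$ be a signal of $W(p)$ whose first emission from $p$ on comes last. If $p$ has no class successor, take $W(p)=\{\top\}$, $\aw(p)=\top$ and $\dl(p)=d$. The three conditions above hold, and each replacement is equivalent to the atom it replaces. So the annotated data word is accepted.

Every step, including the translation of logic into finite automata, is primitive recursive.
\end{proof}

Choosing the signal that comes last plays the role of the summaries of~\cite{GSS25}. A class is filed from the start under the event that will release it, so it never changes counter while it waits.

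\subsubsection{Definition of the VASS}

Fix a waiting automaton, and deterministic automata for $B$ and $C$. The VASS keeps the state of the first in its location. For each state $q$ of the second, each $k\in[1,d]$ and each $z\in\ZZ$, it has counters $\wait(q,k,z)$ and $\ready(q,k)$. Counters are ordered by increasing $k$. The VASS guesses a nonempty word, and for each letter $\gamma$ it updates the state of $B$ and performs these steps.
\begin{enumerate}
\item Either let $q$ be the initial state of $C$, or decrement some counter $\ready(q,k)$. Let $q'$ be the successor of $q$ on $\gamma$.
\item Either check that $q'$ is accepting, or increment $\wait(q',\dl(\gamma),\aw(\gamma))$.
\item Test that all counters with $k<\rk(\gamma)$ are zero.
\item Any number of times, move one unit from some counter $\wait(q,k,z)$ with $z\in\sig(\gamma)$ to $\ready(q,k)$.
\end{enumerate}
It may enter its final location when the word is in $B$. The zero tests are nested. Step~4 is the delayed transfer of~\cite{GSS25}: nothing checks that it empties the counters concerned.

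\subsubsection{Soundness and completeness of the construction}

\begin{lemma}\label{lem:vass}
The VASS reaches its final location with all counters zero if and only if the waiting automaton accepts some data word.
\end{lemma}
\begin{proof}
Consider such a run. View each unit of a counter as a token that carries a data value, and let each decrement take any token of that counter. In Step~1, the current position receives a fresh value or the value of the token taken. A token created in Step~2 carries the value of the current position. At most one token carries a given value at any time, and every token is eventually consumed in Step~1. So each class string is in $C$.

If $p$ has class successor $p'$, the token created at $p$ is consumed at $p'$. It was moved in Step~4 at some $g\in[p,p'-1]$, which gives \textbf{CondWait}. It was in a counter with $k=\dl(\gamma_p)$ during Step~3 at every $g\in[p,p'-1]$, which gives \textbf{CondDeadline}.

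Conversely, given an accepted data word, create a token at each position that has a class successor, and perform every transfer completely. By \textbf{CondWait}, the token is ready when the class successor is read. By \textbf{CondDeadline}, all zero tests succeed. No token remains at the end.
\end{proof}

\begin{theorem}\label{thm:upper}
If $\LL$ is tame, then $\Sat(\LL)$ is Ackermann-complete, also for guarded sentences.
\end{theorem}
\begin{proof}
Membership follows from \cref{lem:logic,lem:vass,thm:vass}, since the class Ackermann is closed under primitive recursive reductions. For hardness, VASS reachability reduces in polynomial time to satisfiability without regular predicates~\cite{BDMSS11}. The letters used in that reduction can be encoded by set variables.
\end{proof}

\begin{remark}\label{rem:uniform}
The constants $N$ and $d$ depend only on $|M|$ and $K$. For fixed $M$ and $K$, the upper bound therefore holds even when $\Sigma$, $h$ and $\LL$ are part of the input.
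\end{remark}

\section{\Sat\ is Undecidable for Wild Families}\label{sec:wild}

In this section $\LL$ is wild. Since $M$ is finite and taking powers preserves width, there is an idempotent $e$ such that the words of image $e$ have unbounded width.

A two-counter machine is a finite automaton whose transitions are labelled $\mathsf{inc}_c$, $\mathsf{dec}_c$ or $\mathsf{zero}_c$, for $c\in\{1,2\}$. It is undecidable whether there is a run from the initial to the final state that starts and ends with both counters zero~\cite{Min67}. We call such a run accepting.

We represent one unit of a counter by one class. A chain of overlapping fragile pairs forces this class to appear regularly throughout its lifetime. A zero test can then be checked by looking at a short stretch of the word.

\subsection{Definition of the Sentence}

Given a machine, the sentence guesses annotations and requires the following.
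\begin{description}
\item[Cond1] The word has an $e$-factorisation, and each position is annotated with $\suf$ and $\pre$. The blocks are grouped into \emph{rounds} of three consecutive blocks. Every round but the first and the last is labelled by a transition, and these transitions form a path from the initial to the final state.
\item[Cond2] Each class is either an uncoloured singleton or has a \emph{colour} $c\in\{1,2\}$, written on all its positions. The first and last positions of the coloured classes are marked as such.
\item[Cond3] A round labelled $\mathsf{inc}_c$ [resp.\ $\mathsf{dec}_c$] contains exactly one first [resp.\ last] position of colour $c$, and other rounds contain none. A round labelled $\mathsf{zero}_c$ contains no position of colour $c$.
\item[Cond4] Positions may carry marks $\opn_b$ and $\cls_b$, for $b\in\{0,1\}$. For every position $p$ of a coloured class other than its last, there are $b$ and a position $i\leq p$ of the class, marked $\opn_b$, such that no position of the class in $[i+1,p]$ is marked $\cls_b$.
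\item[Cond5] For $b\in\{0,1\}$, every $x$ marked $\opn_b$ has some $y$ marked $\cls_b$ such that
\[
\bigvee_{L\in\LL}\ \bigvee_{m\,e\,m'\notin P_L}\bigl(x\sim y\wedge L(x,y)\wedge\suf(x)=m\wedge\pre(y)=m'\bigr).
\]
\end{description}
The first four conditions are regular properties of the word or of its class strings. They are expressed by guessing runs of finite automata and checking them along $+1$ and $\oplus1$. The last one says that $(x,y)$ is a fragile pair within a class. So we obtain a guarded sentence of $\EMSO[\LL]$.

\subsection{Soundness of the Reduction}

\begin{lemma}\label{lem:sound}
If the sentence has a model, the machine has an accepting run.
\end{lemma}
\begin{proof}
Let $p$ be a position of a coloured class, with class successor $p'$. Take $b$ and $i$ from \textbf{Cond4}, and a witness $j$ for $i$ from \textbf{Cond5}. The position $j>i$ is in the class and is marked $\cls_b$, so $j>p$. Thus $i\leq p<p'\leq j$. The pair $(i,j)$ is fragile, hence near, and so $(p,p')$ is near. It follows that a coloured class meets every round from that of its first position to that of its last.

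After each round, let counter $c$ hold the number of classes of colour $c$ that have begun and not ended. By \textbf{Cond3}, these numbers start and end at zero and change as the transitions prescribe. A class counted after a round labelled $\mathsf{zero}_c$ would meet that round, which \textbf{Cond3} forbids. So the path of \textbf{Cond1} is an accepting run.
\end{proof}

\subsection{Completeness of the Reduction}

Consider an accepting run with $T$ transitions, and a word $u$ of image $e$ and width at least $K=T+1$. Let $w=u^{3(T+2)}$, cut into copies of $u$, with its $T$ inner rounds labelled by the run. By \cref{lem:blocks}, every gap that follows a position outside the first and last blocks is spanned by $K$ disjoint fragile pairs of $w$. We must connect these pairs into chains that share no position.

\begin{lemma}\label{lem:tracks}
There are $K$ pairwise disjoint sets of positions, called \emph{tracks}, such that each gap following a position of an inner round is spanned, in each track, by a fragile pair with both ends in that track.
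\end{lemma}
\begin{proof}
Consider the directed graph on positions with an edge $i\to j$ for each fragile pair $(i,j)$, and an edge $j\to i$ for all $i<j$. Let $A$ and $A'$ be the sets of positions of the first and last rounds.

Delete fewer than $K$ vertices. Some fragile pair spanning the gap at the end of $A$ survives, so a position beyond $A$ is still reachable from $A$. Let $p$ be the largest reachable position. If $p\notin A'$, some fragile pair $(i,j)$ spanning gap $p$ survives. Then $i\leq p$ is reachable, and so is $j>p$, a contradiction. Hence $A'$ remains reachable.

By Menger's theorem there are $K$ vertex-disjoint paths from $A$ to $A'$. Each of them crosses each gap in question from left to right, and can only do so along a fragile pair. Their vertex sets are the tracks.
\end{proof}

\begin{lemma}\label{lem:complete}
If the machine has an accepting run, the sentence has a model.
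\end{lemma}
\begin{proof}
Match the increments of each counter bijectively with later decrements of that counter. At a zero test, the earlier decrements use up all earlier increments. So no zero test of a counter lies between two of its matched operations. Give each match its own track.

For a match on counter $c$, let $g$ and $g'$ be gaps following positions in the middle blocks of its two rounds. Among the fragile pairs of its track, choose an inclusion-minimal family that spans all gaps of $[g,g']$. By minimality, each member spans a gap of $[g,g']$ that no other member spans. We can therefore list the family as $(i_1,j_1),\dots,(i_n,j_n)$, with both sequences of ends strictly increasing. We have $i_{s+1}\leq j_s$, since otherwise gap $j_s$ would not be spanned. We have $j_s<i_{s+2}$, since otherwise $(i_{s+1},j_{s+1})$ would be redundant.

Let these ends form a class of colour $c$. The first pair spans $g$ and is near, so $i_1$ is in the round of the increment. Similarly $j_n$ is in the round of the decrement. Make all positions not used by any match uncoloured singletons. Then \textbf{Cond1} to \textbf{Cond3} hold.

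Mark $i_s$ with $\opn_{s\bmod2}$ and $j_s$ with $\cls_{s\bmod2}$, so that \textbf{Cond5} holds. Any position $p\neq j_n$ of the class satisfies $i_s\leq p<j_s$ for some $s$. The earlier closing marks of the same parity lie before $i_s$, and the others lie after $p$. This gives \textbf{Cond4}.
\end{proof}

\Cref{lem:sound,lem:complete} show that $\Sat(\LL)$ is undecidable for guarded sentences. Together with \cref{thm:upper}, this proves \cref{thm:main}.

\section{Deciding Whether a Family is Tame}\label{sec:criteria}

\subsection{Arbitrary Families}

\begin{theorem}
Given finite automata for the languages of $\LL$, one can decide whether $\LL$ is tame.
\end{theorem}
\begin{proof}
It suffices to consider words $u\in\Sigma^+$ with an idempotent image. Call $(u,g,V)$ a \emph{certificate} if $g$ is a gap after a position of the middle block of $uuu$, and $V$ is a set of positions of $uuu$ that contains an end of every fragile pair spanning $g$. Let $f(u)$ be the least size of $V$ in a certificate for $u$. By \cref{lem:blocks} and the maximal family argument of \cref{lem:cover}, $f(u)$ lies between the width of $u$ and twice that width.

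Encode a certificate as $u$ with four bits per position, one for $g$ and three for $V$. The set of encodings is definable in monadic second-order logic, so we can compute an automaton for it. Erase the bits, and weight each transition by the number of elements of $V$ that it reads. Then $f(u)$ is the least weight of an accepting run on $u$. Whether such a function is bounded on the accepted words is decidable, by Hashiguchi's limitedness theorem~\cite{Has82}.
\end{proof}

\subsection{Semigroups and Monoids}

Let $S$ be a finite semigroup and $h:\Sigma^+\to S$ a morphism. The family $\LL_h$ consists of the languages $h^{-1}(P)$ and $h^{-1}(P)\cup\{\varepsilon\}$, for $P\subseteq S$. It is closed under complement.

Recall that $s\leq_\JJ t$ means $s\in S^1tS^1$, and that $\JJ$ is the associated equivalence. The ideals of $S$ form a chain exactly when $\leq_\JJ$ is total. We use two standard facts about finite semigroups~\cite{Pin86}, for $x\in S$ and $y\in S^1$:
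\begin{equation}\label{eq:green}
(xy)^\omega\mathrel{\JJ}(yx)^\omega,\qquad\qquad x\mathrel{\JJ}(xy)^\omega\iff(xy)^\omega x=x.
\end{equation}

\begin{definition}
A \emph{cycle} of $S$ is a nonempty sequence $s_1,\dots,s_n$ with $s_k\in e_{k-1}Se_k$, for some idempotents $e_0,\dots,e_n$ with $e_n=e_0$. The semigroup $S$ is \emph{tame} if every cycle has an element $s_k$ such that $s_k\mathrel{\JJ}(s_1\cdots s_n)^\omega$.
\end{definition}

This can be checked in polynomial time from the multiplication table. For each $\JJ$-class $J$, we search for a cycle of elements outside $J$ whose product has its idempotent power in $J$. The search only has to remember $e_0$, the current idempotent and the current product.

\begin{theorem}\label{thm:semigroup}
If $S$ is tame, all widths for $\LL_h$ are at most $2|S|+2$. If $S$ is not tame and $h$ is surjective, then $\LL_h$ is wild.
\end{theorem}
\begin{proof}
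For $u\in\Sigma^+$, let $J_u$ be the $\JJ$-class of $h(u)^\omega$. By~\eqref{eq:green}, it contains $h(v)^\omega$ for every conjugate $v$ of $u$. Call a nonempty factor of $u^\Z$ \emph{high} if its image is not in $J_u$. The image of every such factor is $\JJ$-above $J_u$, so nonempty factors of high factors are high.

Let $j>i+1$, let $s$ be the image of $u^\Z(i,j)$, and let $v$ be the conjugate starting at $i+1$. The pair $(i,j)$ is fragile exactly when $h(v)^\omega s\neq s$. Since $u^\Z(i,j)$ is a prefix of a power of $v$, we have $h(v)^\omega=(sy)^\omega$ for some $y$. By~\eqref{eq:green}, \emph{the pair is fragile if and only if it encloses a high factor}.

Suppose that $h$ is surjective and that a cycle $s_1,\dots,s_n$ witnesses that $S$ is not tame. Choose words $x_k$ and $y_k$ with images $e_k$ and $s_k$, where $x_0=x_n$. Let $u=y_1x_1^K\cdots y_nx_n^K$. Then $h(u)=s_1\cdots s_n$, so each factor $x_{k-1}^Ky_kx_k^K$, which has image $s_k$, is high. Every factor of $u^\Z$ of length at most $K$ lies within one of these. Each gap $g$ is thus spanned by the disjoint fragile pairs $(g-t,g+1+t)$ for $1\leq t\leq K/2$. As $K$ is arbitrary, $\LL_h$ is wild.

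For the first claim, let $\ell=|S|+1$ and suppose that $u$ has width greater than $2\ell$. Among $2\ell+1$ disjoint fragile pairs spanning a gap $g$, one has no end in $[g-\ell+1,g+\ell]$. Hence all nonempty factors of length at most $2\ell$ are high.

Replace $u$ by $u^\ell$ and cut it into $n$ pieces of length $\ell$. In each piece, two nonempty prefixes have the same image. So the $k$-th piece can be written $p_kq_k$, with $p_k$ nonempty and $h(p_k)e_k=h(p_k)$ for some idempotent $e_k$. Reading indices modulo $n$, define a cycle by
\[
s_k=e_{k-1}\,h(q_{k-1}p_k)\,e_k .
\]
The element $h(p_{k-1})s_k=h(p_{k-1}q_{k-1}p_k)$ is the image of a high factor, so $s_k\notin J_u$. On the other hand, the conjugate $v=q_0p_1\cdots q_{n-1}p_n$ of $u$ satisfies $s_1\cdots s_n=e_0h(v)$ and $h(v)e_0=h(v)$. By~\eqref{eq:green}, $(s_1\cdots s_n)^\omega\in J_u$. So $S$ is not tame.
\end{proof}

As in~\cite{GMR26}, the \emph{logic of} a semigroup or monoid allows all predicates recognised by one morphism into it. The alphabet and the morphism are part of the input, and negation is unrestricted.

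\begin{corollary}\label{cor:monoid}
The logic of a finite semigroup or monoid, guarded or not, is Ackermann-complete if that semigroup or monoid is tame, and undecidable otherwise. A finite monoid is tame if and only if it is a union of groups whose ideals form a chain.
\end{corollary}
\begin{proof}
The first claim follows from \cref{thm:main,rem:uniform,thm:semigroup}. For undecidability, take the semigroup or monoid itself as the alphabet. The languages recognised by a monoid morphism differ from those of its restriction to $\Sigma^+$ only on the empty word, which changes widths by at most $1$.

In a monoid, every nonempty sequence is a cycle, with all $e_k=1$. Suppose that the monoid is tame. Cycles of length one give $s\mathrel{\JJ}s^\omega$, so $s^\omega s=s$ by~\eqref{eq:green} and $s$ lies in a group. Cycles of length two give $s\mathrel{\JJ}(st)^\omega\leq_\JJ t$ or $t\mathrel{\JJ}(st)^\omega\leq_\JJ s$, so $\leq_\JJ$ is total.

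Conversely, in a union of groups, $\JJ$ is a congruence whose quotient is a semilattice ordered by $\leq_\JJ$, by Clifford's theorem~\cite{How95}. If this semilattice is a chain, $(s_1\cdots s_n)^\omega$ is $\JJ$-equivalent to a least $s_k$.
\end{proof}

An aperiodic union of groups is idempotent, so we recover the theorem of Guha, Manuel and Rishal. Their preprint states that criterion for all monoids, and the proceedings version restricts it to aperiodic ones. \Cref{cor:monoid} shows that the restriction is needed. For instance, the logic is decidable for the monoid of all maps on a two-element set, which is neither idempotent nor a group, and for its product with any finite group.

\begin{example}
For semigroups, it is not enough to apply the monoid criterion to the local monoids $eSe$. Let $S=\{a,b,ab,ba,0\}$, with $a^2=a$, $b^2=b$ and $aba=bab=0$. Its local monoids $\{a,0\}$, $\{b,0\}$ and $\{0\}$ are all tame. However, the cycle $ab,ba$ has product $0$, and neither of its elements is $\JJ$-equivalent to $0$. So the logic of $S$ is undecidable.
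\end{example}

\end{document}
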